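# A Riemannian proof that Zoll spheres with entire Grauert tubes are round

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns and Leung proved that a Zoll metric on $S^n$ with entire Grauert tube is round, by compactifying the tube to a projective quadric. We give a short proof that uses no compactification and no algebraic geometry. Its ingredients are a partial fraction expansion along each geodesic, the Pestov identity and a volume comparison. The same argument gives a sharp volume bound for every simply connected Zoll manifold with entire tube.

## 1. Introduction

A closed connected Riemannian manifold is *Zoll* if all its geodesics are simple closed curves of the same length, normalized here to $2\pi$. A real-analytic Riemannian manifold $M$ has an *entire tube* if $TM$ carries a complex structure for which $s+it\mapsto t\dot\gamma(s)$ is holomorphic on $\mathbb C$ for every geodesic $\gamma$. This is the adapted complex structure of Lempert and Szőke [LS]. We assume $n=\dim M\ge2$, the case $n=1$ being trivial.

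**Theorem 1** (Burns–Leung [BL]). *A Zoll manifold that is diffeomorphic to $S^n$ and has an entire tube is isometric to the unit sphere.*

**Previous work.** The only earlier proof I know is that of [BL]. It extends the complex structure to a compactification of $TM$, constructs a positive line bundle and applies Kodaira's embedding theorem. It then determines the cohomology and the canonical bundle, and recognizes a quadric by the Kobayashi–Ochiai theorem. Finally it recovers the metric from the real structure and a uniqueness argument for the Monge–Ampère equation.

The same compactification, combined with other characterizations of Fano manifolds, was used by Li and Song [LiS] for Zoll manifolds of type $\mathbb{CP}^l$. Song used it for type $\mathbb{HP}^2$ [S1] and for Blaschke manifolds [S2].

**What is new.** We prove Theorem 1 on the unit tangent bundle, using none of these steps and no lemma of [BL]. Let $t_j(v)\in(0,2\pi)$ be the conjugate times in the unit direction $v$. The main point is that
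$$h(v)=-\tfrac12\sum_j\cot\frac{t_j(v)}2$$
is the differential of a function on $M$. At a minimum of that function, the inequality of arithmetic and geometric means gives $\operatorname{vol}M\le\operatorname{vol}S^n$, with equality only for the round metric. Weinstein proved the opposite inequality for all Zoll metrics.

At no extra cost, the argument applies to every simply connected Zoll manifold with entire tube. The resulting Theorem 2 in §6 appears to be new.

### Notation and quoted results

Throughout, $M$ is a simply connected, oriented Zoll manifold with entire tube, and $m=n-1$. Let $\phi_t$ be the geodesic flow on the unit tangent bundle $SM$, and let $X$ be its generator.

For $v\in SM$, let $\gamma=\gamma_v$ be the corresponding geodesic and put $R=R(\cdot,\dot\gamma)\dot\gamma$. Let $Y(t),Z(t)\colon v^\perp\to\dot\gamma(t)^\perp$ solve the Jacobi equation $J''+RJ=0$ with
$$Y(0)=Z'(0)=I,\qquad Y'(0)=Z(0)=0.$$
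We write $Z_v$ when $v$ matters. Split $T_vSM=\mathbb RX\oplus v^\perp\oplus v^\perp$ into flow, horizontal and vertical parts. Then
$$d\phi_t(s,a,b)=(s,\;Ya+Zb,\;Y'a+Z'b).\tag{1}$$
In particular, $Y$ and $Z$ are $2\pi$-periodic.

We quote four standard results.

**(A) Lempert–Szőke** [LS, §6]. The matrix $Y^{-1}Z$ extends to a symmetric meromorphic function on $\mathbb C$. On the upper half-plane it is holomorphic, with positive definite imaginary part.

**(B) Bott–Samelson** [Be, Ch. 7]. $M$ has the cohomology ring of a model $M_0=S^n,\mathbb{CP}^l,\mathbb{HP}^l$ or $\mathbb{OP}^2$. Every geodesic has exactly $k$ conjugate times in $(0,2\pi)$, counted with multiplicity, where $k=m,1,3$ or $7$ respectively.

Thus $N=(m+k)/2$ is an integer. For Theorem 1, simply read $k=N=m$.

**(C) Weinstein** [W]. The ratio $\operatorname{vol}M/\operatorname{vol}S^n$ is an integer, hence at least $1$.

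**(D) The Pestov identity** [PSU, Lemma 2.1 and Proposition 2.2]. The vertical and horizontal gradients on $SM$ satisfy $[X,\nabla^{\mathsf V}]=-\nabla^{\mathsf H}$ and $[X,\nabla^{\mathsf H}]=R\nabla^{\mathsf V}$. For every $w\in C^\infty(SM)$,
$$\int_{SM}\Big(|\nabla^{\mathsf V}Xw|^2-m(Xw)^2\Big)=\int_{SM}\Big(|X\nabla^{\mathsf V}w|^2-\langle R\nabla^{\mathsf V}w,\nabla^{\mathsf V}w\rangle\Big).$$

The tube enters only through (A), which does not involve the Zoll condition. Statements (B) and (C) hold for non-round Zoll metrics too, and (D) is an integration by parts valid on every closed manifold. The appendix recalls the short proofs of (A) and (C).

## 2. Partial fractions along a geodesic

Fix $v$ and put $F=Z^{-1}Y$. The Wronskian identities $Z^*Z'=Z'^*Z$ and $Z'^*Y-Z^*Y'=I$ give
$$Y'-Z'F=-(Z^*)^{-1},\qquad F'=-(Z^*Z)^{-1}.\tag{2}$$

Let $\mathcal T\subset[0,2\pi)$ be the set of zeros of $\det Z$; it contains $0$. For $\tau\in\mathcal T$, let $\Pi$ be the orthogonal projection onto $K_\tau=\ker Z(\tau)$. The map $Z'(\tau)$ is injective on $K_\tau$, and by the first Wronskian identity it sends $K_\tau$ into $(\operatorname{im}Z(\tau))^\perp$. So near $\tau$,
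$$Z(t)=U(t)\big((t-\tau)\Pi+I-\Pi\big)$$
with $U$ analytic and invertible. Hence $\det Z$ vanishes to order $\dim K_\tau$ at $\tau$, and $Z^{-1}$ has a simple pole there whose residue $Q_\tau=\Pi U(\tau)^{-1}$ has image $K_\tau$.

Put
$$A_\tau=Q_\tau Q_\tau^*,\qquad \kappa_\tau(t)=\tfrac12\cot\frac{t-\tau}2,\qquad \sigma_\tau=-\kappa_\tau'=\frac1{4\sin^2\frac{t-\tau}2}.$$
Then $A_\tau$ is positive semidefinite with image $K_\tau$, and $A_0=I$.

**Lemma 1.** *The difference $F-\sum_{\tau\in\mathcal T}\kappa_\tau A_\tau$ is constant. Consequently*
$$(Z^*Z)^{-1}=\sum_{\tau\in\mathcal T}\sigma_\tau A_\tau.\tag{3}$$

*Proof.* A complex symmetric matrix with positive definite imaginary part is invertible, and its inverse has negative definite imaginary part. So by (A), $F$ is symmetric and meromorphic on $\mathbb C$, and it is holomorphic with $\operatorname{Im}F<0$ on the upper half-plane. It is also $2\pi$-periodic and real on $\mathbb R$. Its poles are simple, and by (2) its residue at $\tau$ is $A_\tau$.

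The difference $G(z)$ is therefore entire and periodic. For real $a$, the function $\langle Ga,a\rangle$ is holomorphic in $\zeta=e^{iz}\in\mathbb C^*$, and its imaginary part is bounded above near $\zeta=0$. The singularity at $0$ is thus removable, and by reflection so is the one at $\infty$. Hence the symmetric matrix $G$ is constant. Differentiating and using (2) gives (3). ∎

## 3. A weight on the unit tangent bundle

Let $\mathcal P$ denote the trigonometric polynomials in $t$ of degree at most $N$, scalar or vector valued. A scalar element of $\mathcal P$ with $2N$ given zeros per period, counted with multiplicity, is unique up to a constant factor.

Let $t_1\le\dots\le t_k$ be the conjugate times of $\gamma_v$ in $(0,2\pi)$, and define
$$q_v(t)=\Big(2\sin\frac t2\Big)^m\prod_{j=1}^k\Big(\cos\frac t2-\cot\frac{t_j}2\,\sin\frac t2\Big),\qquad \rho_v=\frac{q_v}{\det Z_v}.\tag{4}$$
The $j$-th factor equals $\sin\frac{t_j-t}2\big/\sin\frac{t_j}2$. So $q_v\in\mathcal P$ has degree exactly $N$ and has the same $2N$ zeros per period as $\det Z_v$. Hence $\rho_v$ is smooth, periodic and nowhere zero on $\mathbb R$. Since $\det Z_v=t^m(1+O(t^2))$,
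$$\rho_v(0)=1,\qquad \rho_v'(0)=-\tfrac12\sum_j\cot\frac{t_j}2=h(v).$$

The function $h$ is odd, because by periodicity the conjugate times of $-v$ are $2\pi-t_j(v)$.

It is also smooth. Indeed, $\det Z_v(t)/\sin^m(t/2)$ is analytic in $(v,t)$ and nonzero at $t=0,2\pi$. Given $v_0$, take a thin rectangle in the strip $0<\operatorname{Re}t<2\pi$ that encloses the $t_j(v_0)$ and no other complex zero. For $v$ near $v_0$ it encloses all $k$ of the $t_j(v)$, and by Rouché's theorem no other zero. So $h(v)=-\frac1{4\pi i}\oint\cot\frac t2\;d\log\det Z_v$ near $v_0$.

Let $\nu$ be the pullback to $SM$ of the volume form of $M$.

**Lemma 2.** *There is $w\in C^\infty(SM)$ with*
$$Xw=h,\qquad \rho_v(t)=e^{w(\phi_tv)-w(v)}.\tag{5}$$
*Moreover, the form $\Omega=e^w\nu$ satisfies $\phi_t^*\Omega\in\mathcal P$ at every point of $SM$.*

*Proof.* By (1), $d\phi_t(s,a,b)$ projects to $s\dot\gamma+Z(Fa+b)\in TM$. So the nonzero components of $(\phi_t^*\nu)_v$ are $\pm\mu\det Z_v$, where $\mu$ is a minor of $F$, the empty minor $1$ included. The corresponding components of $\rho_v(t)(\phi_t^*\nu)_v$ are $\pm\mu q_v$.

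These functions are smooth on $\mathbb R$, and $F$ has only real poles, so they are entire. They are periodic, and by Lemma 1 they are $O(e^{N|\operatorname{Im}t|})$. Hence
$$\rho_v(t)\,(\phi_t^*\nu)_v\in\mathcal P.\tag{6}$$

Apply (6) at $\phi_sv$ and pull back by $\phi_s$. This gives $\rho_{\phi_sv}(t)(\phi_{s+t}^*\nu)_v\in\mathcal P$, and in particular $\rho_{\phi_sv}(t)\det Z_v(s+t)\in\mathcal P$. The last function has the same $2N$ zeros as $q_v(s+t)$, so the two are proportional. Evaluating the ratio at $t=0$ gives
$$\rho_{\phi_sv}(t)=\rho_v(s+t)/\rho_v(s).\tag{7}$$

Differentiating at $t=0$ gives $(\log\rho_v)'(s)=h(\phi_sv)$, so $\rho$ is smooth in $(v,t)$. By (7), the function $w(v)=-\frac1{2\pi}\int_0^{2\pi}\log\rho_v\,dt$ satisfies (5). The assertion about $\Omega$ is now (6) multiplied by $e^{w(v)}$. ∎

## 4. The weight comes from $M$

**Lemma 3.** *Along every geodesic $\gamma_v$, the field $W(t)=\nabla^{\mathsf V}w(\phi_tv)$ satisfies*
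$$\mathcal I(v):=\int_0^{2\pi}\big(|W'|^2-\langle RW,W\rangle\big)\,dt\le0.$$
*If equality holds, then $W$ is a Jacobi field.*

*Proof.* We first expand $f=Z^{-1}W$ in partial fractions. Since $d$ commutes with pullback and with taking Fourier coefficients in $t$, Lemma 2 gives
$$\phi_t^*(dw\wedge\Omega)=d\,\phi_t^*\Omega\in\mathcal P.$$
Evaluate this $(n+1)$-form at $v$ on the vectors
$$(0,a,0),\quad(1,0,0),\quad(0,0,e_1),\ \dots,\ (0,0,e_m),$$
where $a\in v^\perp$ and $v,e_1,\dots,e_m$ is a positive orthonormal basis.

At a time $t$ where $Z$ is invertible, we may replace the first vector by $(0,a,-F(t)a)$ without changing the value. By (1) and (2), $d\phi_t$ sends this to the vertical vector $(0,0,-(Z^*)^{-1}a)$, which lies in the kernel of $\Omega$. The value is therefore
$$-\langle W,(Z^*)^{-1}a\rangle\,e^{w(\phi_tv)}\det Z=-e^{w(v)}\,q_v\,\langle f,a\rangle .$$

Thus $q_vf\in\mathcal P$. So $f$ is a rational function of $e^{it}$ that is finite at $0$ and $\infty$. By §2, its poles in $t$ lie in $\mathcal T$ modulo $2\pi$ and are simple, with residues in $K_\tau=\operatorname{im}A_\tau$. Hence there are vectors $c,x_\tau\in v^\perp$ with
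$$f=c+\sum_\tau\kappa_\tau A_\tau x_\tau.\tag{8}$$

Now consider the smooth periodic function $y=Z'^*W-Z^*W'$. It satisfies
$$y=-Z^*Zf',\qquad y'=-Z^*(W''+RW).\tag{9}$$
By (3) and (8), the first of these equations says
$$\sum_\tau\sigma_\tau A_\tau(y-x_\tau)=0.\tag{10}$$
Multiplying by $(t-\tau)^2$ and letting $t\to\tau$ shows that $A_\tau(y-x_\tau)$ vanishes at $\tau$. Therefore
$$\Phi=\langle c,y\rangle+\sum_\tau\kappa_\tau\,\langle x_\tau,A_\tau(y-x_\tau)\rangle$$
is smooth and periodic. Differentiate $\Phi$, and add the inner product of (10) with $y$:
$$\Phi'=\langle f,y'\rangle+\sum_\tau\sigma_\tau\,\langle y-x_\tau,A_\tau(y-x_\tau)\rangle .$$
By (9), $\langle f,y'\rangle=-\langle W,W''+RW\rangle$. Integrating over a period gives
$$\mathcal I(v)=-\sum_\tau\int_0^{2\pi}\sigma_\tau\,\langle y-x_\tau,A_\tau(y-x_\tau)\rangle\,dt\le0 .$$
If equality holds, the term $\tau=0$, where $A_0=I$, forces $y\equiv x_0$. Then $W''+RW=0$ by (9). ∎

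**Proposition 4.** *There is $\psi\in C^\infty(M)$ with $h(v)=d\psi(v)$ for all $v\in SM$. Consequently*
$$\rho_v(t)=e^{\psi(\gamma_v(t))-\psi(\gamma_v(0))}.\tag{11}$$

*Proof.* By (D), the flow invariance of the Liouville measure, and Lemma 3,
$$\int_{SM}\big(|\nabla^{\mathsf V}h|^2-mh^2\big)=\frac1{2\pi}\int_{SM}\mathcal I\le0 .$$
On the other hand $h$ is odd, so it has mean zero on each fibre $S_pM\cong S^m$. The first nonzero eigenvalue of $S^m$ is $m$, and its eigenfunctions are linear. So the integral on the left is nonnegative over each fibre, and both sides vanish.

It follows that $h(v)=\beta(v)$ for a smooth $1$-form $\beta$, and that $\mathcal I\equiv0$. By Lemma 3 and the commutator formulas in (D),
$$0=(X^2+R)\nabla^{\mathsf V}w=X\nabla^{\mathsf V}h-\nabla^{\mathsf H}h .$$
Pairing with $e\perp v$ gives $0=(\nabla_v\beta)(e)-(\nabla_e\beta)(v)=d\beta(v,e)$. So $\beta$ is closed, and it is exact because $M$ is simply connected. Formula (11) follows from (5). ∎

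## 5. Volume comparison and proof of Theorem 1

Put $\Theta(t)=(2\sin\frac t2)^m\cos^k\frac t2$. This is the volume density in polar coordinates of the symmetric model $M_0$, scaled to have diameter $\pi$. For the sphere, $\Theta=\sin^mt$.

**Proposition 5.** *We have $\operatorname{vol}M\le\operatorname{vol}M_0$. If equality holds and $p$ is a minimum point of $\psi$, then for every $v\in S_pM$ all the $t_j$ equal $\pi$, and $\det Z_v=q_v=\Theta$ on $[0,\pi]$.*

*Proof.* Let $p$ minimize $\psi$, and let $v\in S_pM$. By Proposition 4,
$$\sum_j\cot\frac{t_j}2=0,\qquad\rho_v\ge1 .$$
In particular $t_1\le\pi$. For $0<t<t_1$, the $k$ factors of the product in (4) are positive and have arithmetic mean $\cos\frac t2$. Hence
$$0<\det Z_v\le q_v\le\Theta\qquad\text{on }(0,t_1).$$
No geodesic minimizes beyond its first conjugate point, so
$$\operatorname{vol}M\le\int_{S_pM}\int_0^{t_1(v)}\det Z_v\,dt\,dv\le\int_{S_pM}\int_0^\pi\Theta\,dt\,dv=\operatorname{vol}M_0 .$$
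Equality forces $\det Z_v=\Theta$ on $[0,\pi]$ for almost every $v$, and hence for every $v$ by continuity. Then all $t_j\ge\pi$. Since $\sum_j\cot(t_j/2)=0$, all $t_j$ equal $\pi$, and so $q_v=\Theta$. ∎

**Proof of Theorem 1.** Here $M_0=S^n$, so by (C) equality holds in Proposition 5. Let $p$ minimize $\psi$ and let $v\in S_pM$. Then $\mathcal T=\{0,\pi\}$, and (3) reads
$$\sin^2t\;(Z^*Z)^{-1}=I+\sin^2\tfrac t2\,(A_\pi-I).$$
The left side has determinant $1$ for all $t\in(0,\pi)$. So every eigenvalue of the symmetric matrix $A_\pi-I$ is zero, and $Z^*Z=\sin^2t\cdot I$. By the Gauss lemma,
$$\exp_p^*g=dt^2+\sin^2t\;g_{S^{n-1}}\qquad(0<t<\pi).$$
The image of this region is dense in $M$, because no geodesic from $p$ minimizes beyond time $\pi$. Hence $M$ has constant curvature $1$. Being closed and simply connected, it is the unit sphere. ∎

## 6. Other Zoll manifolds

This section is not needed for Theorem 1.

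**Theorem 2.** *A simply connected Zoll manifold $M$ with entire tube satisfies $\operatorname{vol}M\le\operatorname{vol}M_0$, with equality only if $M$ is isometric to its model $M_0$.*

*Proof.* The inequality is Proposition 5. Suppose equality holds. Then $\rho_v=1$ on $[0,\pi]$ for every unit vector $v$ at a minimum point of $\psi$. The corresponding geodesic segments cover $M$, so $\psi$ is constant by (11).

Every point is then a minimum point, so $\det Z_v=\Theta$ on $[0,\pi]$ for all $v\in SM$. Thus $M$ is a harmonic manifold. By Szabó's theorem [Sz], a compact simply connected harmonic manifold is a rank one symmetric space. The cohomology ring and the period identify this space as $M_0$. ∎

A theorem of Reznikov [R], in the form stated in [S1, §3.3], says that a Zoll manifold homeomorphic to $\mathbb{HP}^l$ or $\mathbb{OP}^2$ has the volume of its model. Combined with Theorem 2, it shows that such a manifold is standard if its tube is entire. The cases $l\ge3$ and $\mathbb{OP}^2$ were left open in [S1].

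## Appendix. Proofs of (A) and (C)

These arguments follow [LS] and [W].

**Proof of (A).** Let $\mathcal J$ be the space of all Jacobi fields along $\gamma$, with Wronskian $\omega$. Varying $\gamma$ turns each $J\in\mathcal J$ into a holomorphic vector field along the curve $z=s+it\mapsto t\dot\gamma(s)$, with horizontal part $J(s)$ and vertical part $tJ'(s)$. Let $\Lambda_z\subset\mathcal J\otimes\mathbb C$ be the kernel of complex-linear evaluation at $z$.

For non-real $z$, evaluation is bijective on $\mathcal J$, so $\dim\Lambda_z=n$ and $\Lambda_z\cap\overline{\Lambda_z}=0$. For real $z$ we have $\Lambda_z=\{J:J(z)=0\}$, since the zero section is totally real. Thus $\Lambda_z$ is a holomorphic family of $n$-planes, Lagrangian by analytic continuation. The Hermitian form $i\omega(J,\bar J)$ is therefore nondegenerate on $\Lambda_z$ when $\operatorname{Im}z>0$.

Extend $Y$ and $Z$ to include the tangential Jacobi fields. Near $z=0$ we have $\Lambda_z=\{Zb-YH(z)b\}$, where $H=Y^{-1}Z=zI+O(z^2)$. On such a Lagrangian graph, $H$ is symmetric and the Hermitian form is $2\operatorname{Im}H$, up to a fixed sign. So the form is definite at $z=i\varepsilon$, and hence throughout the upper half-plane. It vanishes on the subspace $\{Ya\}$, so $\Lambda_z$ remains a graph there, with $\operatorname{Im}H>0$. Now extend by reflection and restrict to $v^\perp$. ∎

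**Proof of (C).** The contact form $\alpha$ is a connection on the circle bundle $SM\to B=SM/S^1$. If $e$ is the Euler class of this bundle, then
$$(2\pi)^n\,|e^m[B]|=\Big|\int_{SM}\alpha\wedge(d\alpha)^m\Big|=m!\operatorname{vol}S^m\operatorname{vol}M=2(2\pi)^n\,\frac{\operatorname{vol}M}{\operatorname{vol}S^n}.$$
The flow and the map $v\mapsto-v$ generate a free $O(2)$-action. So the associated plane bundle on $B$ is pulled back under the double cover $B\to SM/O(2)$. Its Stiefel–Whitney numbers therefore vanish, and $e^m[B]$ is even. ∎

**Credit for ideas.** Treating $Y^{-1}Z$ as a Herglotz function goes back to [LS]; see also [C]. Counting the zeros of Jacobi fields over a period is also the source of the degree computation in [BL]. Solving $Xw=h$ and applying the Pestov identity is the standard scheme of tensor tomography [PSU], although there the index form is nonnegative. Closing a volume inequality with Weinstein's integer follows the pattern of the Berger–Kazdan proof for Wiedersehen manifolds [Be, Appendices D and E].

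## References

[Be] A. L. Besse, *Manifolds all of whose geodesics are closed*, Springer, 1978.

[BL] D. Burns and K. K. Leung, *The complex Monge–Ampère equation, Zoll metrics and algebraization*, Math. Ann. 371 (2018); arXiv:1510.03371.

[C] X. Chen, *Riemannian manifolds with entire Grauert tube are rationally elliptic*, Geom. Topol. 28 (2024), 1099–1112.

[LS] L. Lempert and R. Szőke, *Global solutions of the homogeneous complex Monge–Ampère equation and complex structures on the tangent bundle of Riemannian manifolds*, Math. Ann. 290 (1991), 689–712.

[LiS] C. Li and K. Song, *Zoll manifolds of type $\mathbb{CP}^n$ with entire Grauert tubes*, arXiv:2501.15682.

[PSU] G. P. Paternain, M. Salo and G. Uhlmann, *Invariant distributions, Beurling transforms and tensor tomography in higher dimensions*, Math. Ann. 363 (2015); arXiv:1404.7009.

[R] A. G. Reznikov, *The volume of certain manifolds with closed geodesics*, Ukrain. Geom. Sb. 28 (1985).

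[S1] K. Song, *A note on Zoll manifolds with entire Grauert tubes*, arXiv:2508.03352.

[S2] K. Song, *Blaschke conjecture and complex geometry*, arXiv:2609.23822.

[Sz] Z. I. Szabó, *The Lichnerowicz conjecture on harmonic manifolds*, J. Differential Geom. 31 (1990), 1–28.

[W] A. Weinstein, *On the volume of manifolds all of whose geodesics are closed*, J. Differential Geom. 9 (1974), 513–517.
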